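\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cost}{cost}
\newcommand{\lb}{\langle\,}
\newcommand{\rb}{\,\rangle}

\title{Chord diagrams and $k$-edge-connected maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courtiel, Yeats and Zeilberger constructed a recursive bijection from rooted maps to indecomposable chord diagrams which takes bridgeless maps to connected diagrams. We extend their theorem to every order of edge-connectivity. We first describe their bijection and its inverse without recursion, which answers a question of theirs. All edge cuts of a map can then be read on its diagram, and this determines the image of the $k$-edge-connected maps for every $k$. Next, we compare these maps with the diagrams satisfying a simpler condition, a one-sided form of $(k-1)$-connectivity. A new bijection shows that the two classes are equinumerous for $k=3$. For every $k\ge4$ they are not, although their counting sequences are asymptotically equivalent. Finally, we extend the bridgeless case to hypermaps and to permutations of arbitrary cycle type.
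\end{abstract}

\section{Introduction}

Rooted maps of arbitrary genus and indecomposable chord diagrams have the same counting sequence, a fact explained bijectively by Ossona de Mendez and Rosenstiehl~\cite{OMR}. Courtiel, Yeats and Zeilberger~\cite{CYZ} discovered that the coincidence persists one level higher: bridgeless maps are in bijection with connected diagrams. Since all maps are $1$-edge-connected and the bridgeless ones are those which are $2$-edge-connected, these results look like the first two cases of a general statement. The purpose of this paper is to treat the remaining cases.

\subsection{Definitions}

Our conventions for diagrams and maps are those of~\cite{CYZ}. We recall them and add the notions needed to state the results.

\subsubsection{Chord diagrams}

A \emph{diagram} of size $n\ge1$ is a perfect matching of the points $1<\dots<2n$. Its pairs $(p,q)$, with $p<q$, are the \emph{chords}; we call $p$ an \emph{opener} and $q$ a \emph{closer}. A chord $(p,q)$ is \emph{terminal} if no chord $(p',q')$ satisfies $p<p'<q<q'$.

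A \emph{segment} is a non-empty set $[p,q]$ of consecutive points. A chord \emph{leaves} a set of points if it has exactly one endpoint in that set. A chord which leaves a segment does so either to the left or to the right. A diagram is \emph{indecomposable} if every proper initial segment is left by some chord, and \emph{connected} if every proper segment is.

\begin{definition}[Pockets, anchored diagrams]
A \emph{pocket} is a segment which begins with an opener, avoids the last point, and is left by no chord to the right. The chords leaving a pocket are its \emph{anchors}. A diagram is \emph{$j$-anchored} if it is indecomposable and each of its pockets has at least $j$ anchors.
\end{definition}

The $0$-anchored diagrams are the indecomposable ones. The $1$-anchored diagrams are the connected ones: in an indecomposable diagram, a proper segment left by no chord avoids the last point, and so is a pocket without anchors.

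\begin{definition}[Hulls, linked diagrams]
The \emph{reach} of an opener $p$ is the shortest segment $[p,\rho(p)]$ starting at $p$ which no chord leaves to the right. For each value $q<2n$ taken by $\rho$, the longest reach ending at $q$ is called a \emph{hull}. The \emph{cost} of a set $S$ of hulls is
\[
\cost(S)=|S|+\#\{\text{chords leaving an odd number of members of }S\}.
\]
A diagram is \emph{$k$-linked} if it is indecomposable and every non-empty set of hulls has cost at least~$k$.
\end{definition}

\subsubsection{Combinatorial maps}

A (rooted) \emph{map} consists of a finite set of \emph{half-edges}, a permutation $\sigma$ and an involution $\alpha$ which together act transitively, where $\alpha$ has a unique fixed point $r$, the \emph{root}. Maps are considered up to isomorphism. The \emph{vertices} are the cycles of $\sigma$, the \emph{edges} are the $2$-cycles of $\alpha$, and the \emph{corners} are the pairs $(h,\sigma(h))$. The \emph{size} is the number of edges plus one (for the root), so a map of size $n$ has $2n-1$ corners. The \emph{root vertex} contains $r$, the \emph{root corner} is $(r,\sigma(r))$, and for $n>1$ the \emph{root edge} is the edge containing $\sigma(r)$.

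\begin{definition}[Edge-connectivity]
For a set $U$ of vertices, let $\delta(U)$ be the set of edges with exactly one end in $U$. A map is \emph{$k$-edge-connected} if $|\delta(U)|\ge k$ for every non-empty set $U$ of non-root vertices. For $k=2$ we also say \emph{bridgeless}.
\end{definition}

\subsubsection{Hypermaps and permutations}

\begin{definition}[Planted hypermaps]
A \emph{planted hypermap} is a transitive pair $(\sigma,\alpha)$ of permutations of a finite set of \emph{darts}, with a distinguished dart $r$ fixed by $\sigma$, up to isomorphism. Its \emph{vertices} are the cycles of $\sigma$ other than $(r)$, its \emph{hyperedges} are the cycles of $\alpha$, and its \emph{type} is the cycle type of $\alpha$. In the incidence graph, each dart $x\ne r$ joins its vertex to its hyperedge. We call $x$ an \emph{outward bridge} if deleting it separates its hyperedge from the hyperedge of~$r$.
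\end{definition}

Erasing $r$ and taking $\alpha(r)$ as the root identifies the planted hypermaps of type $(2^n)$ with the maps of size $n$. Each bridge of the map then contains exactly one outward bridge, and there are no others.

A permutation of $\{1,\dots,N\}$ is \emph{indecomposable} if it stabilizes no proper initial segment, and \emph{connected} if it stabilizes no proper segment. The latter are Callan's stabilized-interval-free permutations~\cite{Callan}. For the cycle type $(2^n)$ we recover the notions defined for diagrams.

\subsection{Enumerative and bijective links at higher connectivity}

Let $\phi$ be the bijection of~\cite{CYZ}, whose definition is recalled in Section~\ref{sec:direct}. It is proved there that $\phi$ is a size-preserving bijection from maps to indecomposable diagrams, that it takes vertices to terminal chords, and that it takes the bridgeless maps onto the connected diagrams. We show that for every $k$ it restricts to a bijection
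\[
[\,k\text{-edge-connected maps}\,]\overset{\phi}\longleftrightarrow[\,k\text{-linked diagrams}\,].
\]

\begin{theorem}\label{thm:cuts}
For every map $M$ there is a bijection $U\mapsto S$ from the non-empty sets of non-root vertices of $M$ to the non-empty sets of hulls of $\phi(M)$ such that $|\delta(U)|=\cost(S)$. Consequently, for all $k,n,v\ge1$, the $k$-edge-connected maps of size $n$ with $v$ vertices correspond under $\phi$ to the $k$-linked diagrams of size $n$ with $v$ terminal chords.
\end{theorem}

The proof rests on a direct description of $\phi$ and $\phi^{-1}$ (Subsection~\ref{ss:shift}). This provides the non-recursive approach asked for in the conclusion of~\cite{CYZ}.

Being $k$-linked is a condition on up to $k-1$ segments at once, whereas connectedness is tested one segment at a time. One would like a test of the second kind for all $k$. The obvious candidate is the $(k-1)$-connectivity of the intersection graph, studied by Kleitman~\cite{Kleitman} and Mahmoud~\cite{Mahmoud}. It fails at $k=3$: there are $7$ two-connected diagrams of size $4$, against $17$ three-edge-connected maps. The one-sided notion of anchoring does better, and we determine exactly for which $k$ it works.

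\begin{theorem}\label{thm:anchored}
Let $m_k(n)$ be the number of $k$-edge-connected maps of size $n$, and $d_k(n)$ the number of $(k-1)$-anchored diagrams of size $n$.
\begin{itemize}
\item[(a)] For $k\le3$ we have $m_k(n)=d_k(n)$ for all $n$, by an explicit bijection.
\item[(b)] For $k\ge4$ we have $m_k(k+2)-d_k(k+2)=k!\,(k-3)/2>0$.
\item[(c)] For every fixed $k\ge1$, as $n\to\infty$,
\[
m_k(n)\sim d_k(n)\sim e^{-H_{k-1}}\,(2n-1)!!,\qquad\text{where } H_{k-1}=\sum_{i=1}^{k-1}\frac1i .
\]
\end{itemize}
\end{theorem}

The cases $k=1$ and $k=2$ of (a) are the theorems of~\cite{OMR} and~\cite{CYZ}. The case $k=3$ requires a bijection different from $\phi$. For $k=2$, the estimate of $d_k(n)$ in (c) is due to Stein and Everett~\cite{SE}; see also~\cite{BCDH} for the related Poisson law of the leaves of a random map. Table~\ref{tab:values} gives the first values.

\begin{table}[ht]
\centering
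\begin{tabular}{l|rrrrrr}
Size $n$ & 1&2&3&4&5&6\\ \hline
$m_1(n)=d_1(n)$ &1&2&10&74&706&8162\\
$m_2(n)=d_2(n)$ &1&1&4&27&248&2830\\
$m_3(n)=d_3(n)$ &1&1&3&17&143&1569\\
$m_4(n)$ &1&1&3&15&111&1119\\
$d_4(n)$ &1&1&3&15&111&1107
\end{tabular}
\caption{Small maps and diagrams, counted by connectivity.}
\label{tab:values}
\end{table}

Our last result removes the restriction that edges have two ends.

\begin{theorem}\label{thm:hyper}
For every integer partition $\lambda$ there is an explicit bijection between planted hypermaps of type $\lambda$ and indecomposable permutations of cycle type $\lambda$, under which the hypermaps without outward bridges correspond to the connected permutations.
\end{theorem}

A bijection between hypermaps and indecomposable permutations is already known~\cite{OMR,Cori}. The new part is the restriction property, which that bijection lacks even for maps~\cite{CYZ}.

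\subsection{Structure of the document}

Section~\ref{sec:direct} gives the direct description of $\phi$ and proves Theorem~\ref{thm:cuts}. Section~\ref{sec:three} constructs the bijection of Theorem~\ref{thm:anchored}(a), and Section~\ref{sec:higher} proves parts (b) and (c). Section~\ref{sec:hyper}, which is independent of the others, proves Theorem~\ref{thm:hyper}.

\section{Direct description of the bijection $\phi$}\label{sec:direct}

\subsection{The code of a map}

We begin by writing a map as a word. Encodings of this kind, by the tour of a spanning tree, go back to Walsh and Lehman~\cite{WL}. The words below also appear in work of Drake~\cite{Drake}, as matchings in which some chords without right crossings are marked.

\begin{definition}[Codes]
A \emph{code} of size $n$ is a word of length $2n$ made of brackets $\langle$, $\rangle$ and of pairs of letters $a,\bar a$ called \emph{arcs}, such that:
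\begin{itemize}
\item the brackets are well parenthesized, and the first and last letters are matching brackets;
\item each arc occurs once as an \emph{opening letter} $a$ and once, later, as a \emph{closing letter} $\bar a$;
\item whenever $a$ lies between two matching brackets, so does $\bar a$.
\end{itemize}
Codes are considered up to renaming the arcs.
\end{definition}

A pair of matching brackets is a \emph{node}. Nesting makes the nodes into a rooted tree. Each letter \emph{belongs} to the innermost node containing it, and a bracket belongs to its own node. For a node $v$, we write $I_v$ for the segment of positions from its left bracket to its right bracket, and we set
\[
A_v=\{\text{arcs }a:\ \bar a\text{ lies in }I_v\text{ and }a\text{ does not}\}.
\]

\begin{definition}[Tour of a map]
The word $w(M)$ is produced as follows. Write $\langle$ and set $h=\sigma(r)$. As long as $h\neq r$, consider the edge containing $h$.
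\begin{itemize}
\item If it has already been cut, under the name $a$, write $\bar a$ and replace $h$ by $\sigma(h)$.
\item If it is a bridge of the graph of uncut edges, write $\langle$ at the first visit and $\rangle$ at the second, and replace $h$ by $\sigma(\alpha(h))$.
\item Otherwise cut it, give it a new name $a$, write $a$ and replace $h$ by $\sigma(h)$.
\end{itemize}
When $h=r$, write $\rangle$ and stop.
\end{definition}

This is the walk which defines the Bridge First Labeling in~\cite{CYZ}: the corner with label $i$ is the one visited between the $i$th and $(i+1)$th letters. We call this place the \emph{$i$th gap} of the word, and we use the same term for diagrams.

We can now recall the definition of $\phi$. The map of size $1$ is sent to the diagram of size~$1$. A map $M$ of size $n>1$ arises in exactly one way from one of the following constructions, according to whether its root edge is a bridge.
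\begin{itemize}
\item[(B)] Take two maps $M_1,M_2$ and attach the root of $M_2$ in the root corner of $M_1$, forming a bridge. Then $\phi(M)$ is obtained by inserting $\phi(M_2)$ in the first gap of $\phi(M_1)$.
\item[(N)] Take a map $M'$ and add a new root edge from its root corner to its corner labeled $i$, where $1\le i\le 2n-3$. Then $\phi(M)$ is obtained from $\phi(M')$ by adding a chord from the far left to the $i$th gap.
\end{itemize}

\begin{lemma}\label{lem:code}
The tour is a size-preserving bijection from maps to codes. The vertices of $M$ correspond to the nodes of $w(M)$, and the root vertex to the outermost node. The edges of $M$ are a \emph{tree edge} from each non-root node to its parent, and, for each arc $a$, an edge between the nodes to which $a$ and $\bar a$ belong.
\end{lemma}

\begin{proof}
The map of size $1$ gives $\lb\rangle$. In case (B), the walk crosses the bridge, tours $M_2$, comes back and tours $M_1$. So $w(M)$ is $w(M_1)$ with $w(M_2)$ inserted in its first gap. In case (N), the new edge is cut at once and the walk then follows the tour of $M'$. So $w(M)$ is obtained from $w(M')$ by inserting $\bar a$ in the $i$th gap, and then $a$ just after the first letter. By induction, the walk visits every corner once and produces a code which describes the vertices and edges as stated.

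Conversely, consider a code of size $n>1$. If its second letter is a left bracket, the corresponding node contains both letters of each arc it meets, and the code comes from the first insertion in a unique way. Otherwise the second letter opens an arc, and the code comes from the second insertion in a unique way. Bijectivity follows by induction.
\end{proof}

\subsection{From codes to diagrams}\label{ss:shift}

\begin{definition}[Shift]\label{def:shift}
Let $v$ be a node of a code $w$, and let $a_1,\dots,a_s$ be the opening letters belonging to $v$, from left to right. Let $p_0$ be the position of the left bracket of $v$ and $q_{s+1}$ that of its right bracket. For $1\le i\le s$, let $p_i$ and $q_i$ be the positions of $a_i$ and $\bar a_i$. The \emph{chords of $v$} are
\[
(p_0,q_1),\ (p_1,q_2),\ \dots,\ (p_s,q_{s+1}).
\]
They all lie in $I_v$. The chords of all the nodes together form a diagram $\Delta(w)$.
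\end{definition}

On codes with a single node, $\Delta$ is a bijection from diagrams of size $n-1$ to diagrams of size $n$ with one terminal chord. A bijection between these two classes was found by Yeats and studied by Nabergall~\cite{Nabergall}. A related exchange of endpoints is used in~\cite{Drake}.

\begin{proposition}\label{prop:direct}
For every map $M$ we have $\phi(M)=\Delta(w(M))$.
\end{proposition}

\begin{proof}
This holds in size $1$, so it suffices to check that $\Delta\circ w$ obeys the rules (B) and (N). For (B), note that inserting one code in the first gap of another does not change the letters belonging to any node. For (N), the word $w(M)$ begins with $\lb a$. The shift joins position $1$ to $\bar a$, which lies in the $i$th gap of $w(M')$, and position $2$ takes over the role of the first bracket of $w(M')$. Hence $\Delta(w(M))$ is $\Delta(w(M'))$ with a new chord from the far left to the $i$th gap.
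\end{proof}

The shift forgets which letters were brackets. The next lemma recovers them.

\begin{lemma}\label{lem:hull}
With the notation of Definition~\ref{def:shift}, the following hold in $\Delta(w)$.
\begin{itemize}
\item[(i)] We have $\rho(p_i)=q_{s+1}$ for $0\le i\le s$. Hence the hulls are the segments $I_v$ of the non-root nodes, and $(p_s,q_{s+1})$ is the only terminal chord of $v$.
\item[(ii)] The chords leaving $[p_i,q_{s+1}]$ are those which end at a letter $\bar b$ of this segment whose opening letter $b$ has position at most $p_i$. In particular, the chords leaving $I_v$ are those which end at the closing letters of $A_v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every opener in $[p_i,q_{s+1}]$ belongs to $v$ or to a descendant of $v$, so its chord lies in $I_v$. Thus $\rho(p_i)\le q_{s+1}$. If the reach of $p_i$ contains $p_j$ with $j<s$, then it contains $q_{j+1}$, and therefore $p_{j+1}$, because $p_j<p_{j+1}<q_{j+1}$. So it contains $p_s$, and hence $q_{s+1}$. The description of the hulls follows, since every opener is one of the $p_i$ of some node. Finally, a chord $(p,q)$ is terminal exactly when $\rho(p)=q$.

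(ii) Consider a chord of a node $u$ whose closer lies in $[p_i,q_{s+1}]$. If $u$ is a proper ancestor of $v$, this closer is a letter $\bar b$, and both $b$ and the opener of the chord precede $p_0$. If $u$ is a proper descendant of $v$, all of $I_u$ lies after $p_i$. If $u=v$, the chord is some $(p_{j-1},q_j)$. It leaves the segment if and only if $j\le i$, that is, if and only if $q_j$ carries a letter $\bar a_j$ with $p_j\le p_i$. The claim holds in all three cases.
\end{proof}

We can therefore invert $\phi$ directly. Given an indecomposable diagram, put brackets at its two extremities and at the extremities of each hull. Delete the terminal chords. Move the left end of each other chord to the next opener with the same value of $\rho$, and call the result an arc. This yields the code. Around each vertex of the map one then meets the half-edge leading to its parent (or the root), followed by its arc letters and its children from left to right.

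\subsection{Edge cuts as sets of hulls}

It remains to use the classical fact that every cut of a graph is a symmetric difference of fundamental cuts of a spanning tree.

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
By Lemmas~\ref{lem:code} and~\ref{lem:hull}, we may identify the non-root vertices of $M$ with the non-root nodes of $w(M)$ and with the hulls of $\phi(M)$. Given a set $U$ of non-root nodes, let $S$ be the set of non-root nodes $v$ such that exactly one of $v$ and its parent is in $U$. A node is then in $U$ if and only if an odd number of its ancestors, itself included, are in $S$. So $U\mapsto S$ is a bijection, and it fixes the empty set.

By construction $\delta(U)$ contains $|S|$ tree edges. Now let $a$ be an arc whose letters belong to the nodes $u$ and $u'$, where $u'$ is $u$ or a descendant of $u$. The ancestors of $u'$ which are not ancestors of $u$ are the nodes $v$ with $a\in A_v$. So $a$ is in $\delta(U)$ if and only if $a\in A_v$ for an odd number of $v\in S$. By Lemma~\ref{lem:hull}(ii), these arcs correspond to the chords leaving an odd number of hulls of $S$. Thus $|\delta(U)|=\cost(S)$. Lemma~\ref{lem:hull}(i) gives one terminal chord for each vertex, which completes the proof.
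\end{proof}

\begin{example}\label{ex:two}
The codes
\[
w_1=\lb a\,b\,\lb \bar a\,\bar b\,c\,\bar c\rb\rb,\qquad
w_2=\lb a\,b\,\lb\lb \bar a\,\bar b\rb\rb\rb
\]
describe a triple edge with a loop attached, and a triple edge with one edge subdivided. We have
\begin{align*}
\Delta(w_1)&=\{(1,5),(2,6),(3,10),(4,8),(7,9)\},\\
\Delta(w_2)&=\{(1,6),(2,7),(3,10),(4,9),(5,8)\}.
\end{align*}
The first diagram has a single hull $[4,9]$, of cost $3$. It is $3$-linked, but it is not $2$-anchored because of the pocket $[7,9]$. The second diagram is $2$-anchored but not $3$-linked, since its hulls $[4,9]$ and $[5,8]$ have the same anchors and form a set of cost $2$.
\end{example}

\section{Between $3$-edge-connected maps and $2$-anchored diagrams}\label{sec:three}

Example~\ref{ex:two} shows that $\phi$ does not match these two classes. We construct an operation on codes which exchanges the two kinds of obstruction seen there.

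\subsection{Two kinds of defects}

\begin{lemma}\label{lem:anch}
The diagram $\Delta(w)$ is $j$-anchored if and only if every non-root node $v$ satisfies the following two conditions:
\begin{itemize}
\item $|A_v|\ge j$;
\item for each opening letter $a$ belonging to $v$, at least $j-1$ arcs open before $a$ and close between $a$ and the right bracket of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
A pocket contains the reach of its first point. This reach is a pocket too, and its anchors are anchors of the original pocket. So it is enough to test the reaches which avoid the last point, and Lemma~\ref{lem:hull} lists these together with their anchors.
\end{proof}

In particular, $1$-anchored and $2$-linked both mean that $A_v\ne\emptyset$ for all non-root nodes~$v$. Since $0$-anchored and $1$-linked both mean indecomposable, Theorem~\ref{thm:cuts} contains the cases $k\le2$ of Theorem~\ref{thm:anchored}(a).

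\begin{definition}[Thick codes, loose arcs, repeated nodes]
A code is \emph{thick} if $|A_v|\ge2$ for every non-root node $v$. A factor of a code is \emph{closed} if it contains both letters of every arc that it meets. If an opening letter $a$ belongs to a non-root node $v$, its \emph{tail} is the factor which starts with $a$ and stops just before the right bracket of $v$. Such an arc $a$ is \emph{loose} if its tail is closed. A node $v$ is \emph{repeated} if $A_u=A_v$ for some proper ancestor $u$ of $v$.
\end{definition}

Two nodes with the same non-empty set $A_v$ are nested, and this set is empty for the root node. In a thick code, the number of repeated nodes is therefore
\begin{equation}\label{eq:rep}
\#\{\text{nodes}\}-\#\{\text{distinct sets }A_v\}.
\end{equation}
We now apply Theorem~\ref{thm:cuts}, where for $k=3$ only sets of one or two hulls matter, and Lemma~\ref{lem:anch}. They give
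\begin{align*}
[\,3\text{-edge-connected maps}\,]&\longleftrightarrow[\,\text{thick codes without repeated nodes}\,],\\
[\,2\text{-anchored diagrams}\,]&\longleftrightarrow[\,\text{thick codes without loose arcs}\,].
\end{align*}

\subsection{The switch}

\begin{definition}[Switch]
Let $a$ be a loose arc of a thick code, whose opening letter belongs to the node $v$. The \emph{switch at $a$} rewrites the factor occupying $I_v$ as follows:
\[
\lb X\,a\,Y\,\bar a\,Z\rb\ \longmapsto\ \lb Y\,\lb X\rb\,Z\rb .
\]
On the right we keep the name $v$ for the inner node $\lb X\rb$, and call the outer node $u$.
\end{definition}

The words $X$ and $YZ$ are well parenthesized, although $Y$ and $Z$ separately need not be. In Example~\ref{ex:two}, the switch at $c$ takes $w_1$ to $w_2$.

\begin{lemma}\label{lem:switch}
The switch is a size-preserving bijection from thick codes with a marked loose arc $a$ to thick codes with a marked repeated node $v$. An arc other than $a$ is loose after the switch if and only if it was loose before. The number of repeated nodes increases by exactly one.
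\end{lemma}

\begin{proof}
\textbf{1. The result is a thick code.} Since $aY\bar aZ$ is closed, the arcs opening in $X$ close in $X$, and so do the arcs of $A_v$. It follows that the new word is a code, that $A_v$ is unchanged, and that $A_u=A_v$. For another node $t$, the set $A_t$ changes only if it contained $a$. This happens exactly when the left bracket of $t$ is in $Y$ and its right bracket is in $Z$, and then
\begin{equation}\label{eq:change}
A_t\quad\text{becomes}\quad (A_t\setminus\{a\})\cup A_v .
\end{equation}
Here $A_t\setminus\{a\}$ is non-empty by thickness. It consists of arcs of $YZ$, so it is disjoint from $A_v$. Hence the new code is thick, $v$ is repeated, and $u$ is the nearest proper ancestor of $v$ with $A_u=A_v$.

\textbf{2. The inverse.} Let $v$ be a repeated node of a thick code, and let $u$ be its nearest proper ancestor with $A_u=A_v$. This set is non-empty, so $u$ is not the root node. Write the factor of $u$ as $\lb Y\lb X\rb Z\rb$, where $\lb X\rb$ is the factor of $v$. No arc opens in $Y$ and closes in $X$, since it would lie in $A_v\setminus A_u$. No arc opens before $u$ and closes in $Y$ or $Z$, since it would lie in $A_u\setminus A_v$. Arcs opening in $X$ close in $X$. So replacing the factor by $\lb XaY\bar aZ\rb$ yields a code in which the new arc $a$ is loose.

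For a node $t$ strictly between $u$ and $v$ we had $A_t\supseteq A_v$, and the inclusion was strict by the choice of $u$. Its new set $(A_t\setminus A_v)\cup\{a\}$ thus has at least two elements. The other sets are unchanged, so the code is thick. In view of step 1, the two operations are mutually inverse.

\textbf{3. Loose arcs.} Let $b\ne a$ be an arc opening in a non-root node. The switch modifies its tail in three situations only.
\begin{itemize}
\item The tail contains all of $I_v$. Its set of arc letters then loses $a$ and $\bar a$, and nothing else.
\item The letter $b$ lies in $X$ and belongs to $v$. The tail then loses the closed suffix $aY\bar aZ$.
\item The letter $b$ lies in $Y$ and its tail contains $\bar a$. This tail is not closed. After the switch it contains the closing letters of $A_v$ without their opening letters, so it is still not closed.
\end{itemize}
In each situation the status of $b$ is preserved.

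\textbf{4. Repeated nodes.} The switch adds one node $u$, whose set equals $A_v$. By~\eqref{eq:rep}, it suffices to show that~\eqref{eq:change} does not make two distinct sets equal. This is clear for two sets which both contain $a$. Moreover, a modified set contains both an arc of $YZ$ and an arc of $A_v$, and no set of the original code does. Indeed, if $A_t$ contains an arc of $YZ$ before the switch, then $t$ lies inside the factor $Y\bar aZ$, where no arc of $A_v$ closes. So a modified set cannot coincide with an unmodified one.
\end{proof}

\begin{lemma}\label{lem:commute}
The switches at two distinct loose arcs $a$ and $b$ commute.
\end{lemma}

\begin{proof}
Suppose first that $a$ and $b$ belong to the same node, with $a$ first. As the tail of $b$ is closed, $\bar a$ precedes $b$. The node thus reads $\lb XaY\bar aZ\,bY'\bar bZ'\rb$, and both orders produce $\lb Y'\lb Y\lb X\rb Z\rb Z'\rb$.

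If the two nodes occupy disjoint segments, there is nothing to prove. Otherwise we may assume that the node $t$ of $b$ lies strictly inside the node $\lb XaY\bar aZ\rb$ of $a$. If $t$ lies within $X$, $Y$ or $Z$, the switch at $a$ merely carries it along. In the remaining case $t$ contains $\bar a$, which is not in the tail of $b$. Inside $t$, the switch at $a$ substitutes $\lb X\rb$ for the single letter $\bar a$, and this substitution commutes with the switch at $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}(a) for $k=3$]
Fix the size $n$. Let $T(i,j)$ be the set of thick codes with $i$ loose arcs and $j$ repeated nodes. Lemma~\ref{lem:switch} gives
\[
i\,|T(i,j)|=(j+1)\,|T(i-1,j+1)|\qquad(i\ge1,\ j\ge0).
\]
Hence $|T(d-j,j)|=\binom dj|T(d,0)|$, and in particular $|T(0,d)|=|T(d,0)|$. Summing over $d$ proves that $d_3(n)=m_3(n)$.

By Lemma~\ref{lem:commute}, switching at all the loose arcs, in any order, defines a function from $T(d,0)$ to $T(0,d)$. It is surjective, because $d$ inverse switches lead from any code of $T(0,d)$ to a code of $T(d,0)$. It is therefore bijective. The required bijection consists in taking the code of the map, switching at all its loose arcs, and applying $\Delta$.
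\end{proof}

No bijection between these two classes can take vertices to terminal chords. Indeed, the diagram $\Delta(w_2)$ of Example~\ref{ex:two} has size $5$ and three terminal chords, while a $3$-edge-connected map with three vertices has at least five edges, and so has size at least $6$.

\section{Comparison of the cardinality sequences for general $k$}\label{sec:higher}

\subsection{Failure of the equality}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}(b)]
By Theorem~\ref{thm:cuts} and Lemma~\ref{lem:anch}, both classes correspond to sets of codes in which $|A_v|\ge k-1$ for every non-root node $v$. In size $k+2$, the numbers of arcs and of non-root nodes add up to $k+1$. Such a code thus has at most two non-root nodes. If it has none, it is counted on both sides.

If it has one non-root node $v$, it is counted by $m_k$. By Lemma~\ref{lem:anch}, it fails to be counted by $d_k$ exactly when $|A_v|=k-1$ and the remaining arc $c$ opens inside $v$, after at least two closing letters. The code is then $\lb a_1\cdots a_{k-1}\lb W\rb\rb$, where $W$ has $k+1$ letters and $c,\bar c$ occupy two of its last $k-1$ positions. There are $(k-1)!\binom{k-1}2$ such codes.

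If it has two non-root nodes, all its $k-1$ arcs enter both of them. The code is then $\lb a_1\cdots a_{k-1}\lb\lb W\rb\rb\rb$, where $W$ is an ordering of the closing letters. These $(k-1)!$ codes are counted by $d_k$ but not by $m_k$. Altogether,
\[
m_k(k+2)-d_k(k+2)=(k-1)!\left(\binom{k-1}2-1\right)=\frac{k!\,(k-3)}2 .\qedhere
\]
\end{proof}

\subsection{Asymptotic equality}

We fix $k$. The following estimate shows that only the smallest obstructions matter.

\begin{lemma}\label{lem:est}
Consider a uniform perfect matching of $2m$ points. Let $P_i(s)$ be the probability that a given set of $s$ points contains at least $i$ chords and is left by fewer than $k$ chords. For fixed $i\ge1$ we have $\sum_{s\le m}s\,P_i(s)=O(m^{-i})$.
\end{lemma}

\begin{proof}
Write $s=2j+h$ with $0\le h<k$. The probability that the set contains exactly $j$ chords is at most
\[
\binom sh\frac{(2j-1)(2j-3)\cdots1}{(2m-1)(2m-3)\cdots(2m-2j+1)}\le(2j+k)^k\Big(\frac jm\Big)^j .
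\]
For $i\le j\le m/2$ we have $(j/m)^j\le(j/m)^i\,2^{i-j}$. So the sum in the statement is at most $k\,m^{-i}\sum_{j\ge i}(2j+k)^{k+1}j^i\,2^{i-j}$, and this series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}(c)]
\textbf{Maps.} Let $m=n-1\ge k$. Remove the root of a map and give the label $1$ to the half-edge which followed it. The $(2m-1)!$ labelings of the other half-edges yield distinct pairs $(\sigma,\alpha)$, where $\sigma$ is a permutation and $\alpha$ a perfect matching of $\{1,\dots,2m\}$. Hence $m_k(n)=2m\,(2m-1)!!\,P$, where $P$ is the probability, for independent uniform $\sigma$ and $\alpha$, that every non-empty proper $\sigma$-invariant set is left by at least $k$ pairs of $\alpha$. (This condition implies transitivity.)

By complementation we need only consider invariant sets of size $s\le m$. For each $s$ their expected number is $1$. A set of size $s\ge k$ which is left by fewer than $k$ pairs contains a pair. By Lemma~\ref{lem:est}, such an invariant set exists with probability $O(1/m)$. On the other hand, every non-empty invariant set of size less than $k$ violates the condition. Up to $O(1/m)$, then, $P$ is the probability that $\sigma$ has no cycle shorter than $k$. This probability tends to $e^{-H_{k-1}}$, by the classical estimate for generalized derangements~\cite{FS}. It remains to note that $2m\,(2m-1)!!\sim(2n-1)!!$.

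\smallskip
\textbf{Diagrams.} Take a uniform diagram of size $n$. If it is decomposable, some initial or final segment of length at most $n$ is left by no chord. By Lemma~\ref{lem:est}, this has probability $O(1/n)$.

Call a pocket \emph{bad} if it has at most $k-2$ anchors. The expected number of bad pockets of length at most $n$ containing two or more chords is at most $2n\sum_{s\le n}P_2(s)=O(1/n)$. If a bad pocket is longer than $n$, its complement has some size $s<n$, and there are at most $s$ possible complements of that size. The complement contains the chord ending at the last point, because this chord cannot leave the pocket to the right. So the expected number of long bad pockets is at most $\sum_{s\le n}sP_1(s)=O(1/n)$.

Every other bad pocket contains a single opener. Such a pocket exists only if $X>0$, where $X$ counts the chords $(p,p+h+1)$ with $0\le h\le k-2$ and $p+h+1<2n$ whose $h$ inner points are all closers. Conversely, each of these chords spans a bad pocket. Therefore
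\[
d_k(n)/(2n-1)!!=\Pr(X=0)+O(1/n).
\]

Distinct chords counted by $X$ span disjoint segments, since the only opener of such a segment is its first point. Fix $\ell$ disjoint segments $[p_t,p_t+h_t+1]$ of the permitted kind. For all of them to contribute to $X$, the extremities of each must be matched together, and each inner point of the $t$th segment must be matched to a point before $p_t$ and outside all the segments. If we choose these partners from left to right, there are $p_t-O(1)$ possibilities each time. Each complete choice prescribes $\ell+\sum_t h_t$ chords. The probability that all the segments contribute is therefore
\[
(2n)^{-\ell}\left(\prod_{t=1}^{\ell}\Big(\frac{p_t}{2n}\Big)^{h_t}+O(1/n)\right),
\]
uniformly in the segments. Summing over ordered $\ell$-tuples, we find that the $\ell$th factorial moment of $X$ tends to
\[
\left(\sum_{h=0}^{k-2}\int_0^1x^h\,dx\right)^{\ell}=H_{k-1}^{\,\ell}.
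\]
Thus $X$ converges in law to a Poisson variable of mean $H_{k-1}$, and $\Pr(X=0)\to e^{-H_{k-1}}$.
\end{proof}

\section{Extension to hypermaps and permutations}\label{sec:hyper}

We prove Theorem~\ref{thm:hyper} by encoding both classes with the same labeled paths. This is the method of histories, as used for matchings by Viennot~\cite{Viennot}.

\begin{definition}[Histories]
A \emph{history} is a non-empty word in letters $U_\ell$ and $D_d$, with $\ell,d\ge1$, subject to the following rules. The \emph{height} starts at $0$; a letter $U_\ell$ raises it by $\ell-1$, and a letter $D_d$ lowers it by $1$. A letter $D_d$ may only be read at height at least $d$. The height is $0$ after the last letter and positive after every other letter. The \emph{type} of a history is the partition formed by the indices of its letters $U_\ell$.
\end{definition}

\begin{definition}[Sealed steps]
Suppose that step $i\ge2$ of a history is a letter $U_\ell$ read at height $h$. Let $j\ge i$ be the first step after which the height equals $h$. Step $i$ is \emph{sealed} if every letter $D_d$ among the steps $i+1,\dots,j$ is read at height at least $h+d$.
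\end{definition}

In both encodings the height is the size of a stack, and $D_d$ designates the entry at depth $d$, the top having depth $1$. Being sealed means that the $h$ bottom entries are not designated during the steps $i+1,\dots,j$.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
\textbf{1. Permutations.} Read the points of a permutation $\pi$ from left to right. At the minimum $p$ of a cycle of length $\ell$, write $U_\ell$ and push $\pi^{\ell-1}(p),\dots,\pi(p)$ in this order. Any other point is already in the stack, at some depth $d$; write $D_d$ and delete it. The stack is empty exactly after the invariant initial segments. The procedure is reversed by pushing blank entries and naming each of them when it is deleted. We obtain a type-preserving bijection from indecomposable permutations to histories.

If step $i$ is sealed, the entries deleted during the steps $i,\dots,j$ are exactly those pushed during these steps, so $[i,j]$ is invariant. Conversely, an invariant segment $[i,j']$ with $i\ge2$ starts with the minimum of a cycle, deletes none of the $h$ older entries, and ends at height $h$. So $j\le j'$ and step $i$ is sealed. Connected permutations thus correspond to histories without sealed steps.

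\textbf{2. Hypermaps.} At step $1$, write $U_\ell$, where $\ell$ is the length of the hyperedge of $r$. Push $\alpha^{\ell-1}(r),\dots,\alpha(r)$ and erase $r$. From then on, the stack holds the unerased darts of the hyperedges met so far. While it is non-empty, let $y$ be its top entry, and let $s(y)$ be the first unerased dart among $\sigma(y),\sigma^2(y),\dots$, which may be $y$ itself.
\begin{itemize}
\item If $s(y)$ is in the stack, at depth $d$, write $D_d$ and pop $y$.
\item Otherwise $x=s(y)$ lies in a new hyperedge, of some length $\ell$. Write $U_\ell$, replace $y$ by $x$ in the stack, and push $\alpha^{\ell-1}(x),\dots,\alpha(x)$.
\end{itemize}
In both cases, erase $y$.

A partly erased vertex always has a dart in the stack, namely $s(y)$ for its most recently erased dart $y$. When the stack becomes empty, the erased darts therefore form a union of vertices (together with $r$) which is also a union of hyperedges. By transitivity all darts have been erased, and we have written a history of the right type.

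Conversely, given a history, run the stack with fresh darts. This determines $\alpha$, the order of erasure and the function $s$. Exactly one $\sigma$ fits these data. It is obtained by restoring the darts in reverse order, putting $y$ just before $s(y)$ in its cycle, or in a new cycle if $s(y)=y$, as in the Chinese restaurant construction. The resulting pair is transitive, since each new hyperedge shares a vertex with an earlier one. So planted hypermaps are in type-preserving bijection with histories. Note that the vertices are the connected components of the graph on the darts $y\neq r$ with edges $\{y,s(y)\}$.

\textbf{3. Outward bridges.} A dart $x$ is an outward bridge if and only if it lies in a union $Y$ of hyperedges, with $r\notin Y$, such that $Y\setminus\{x\}$ is a union of vertices.

Suppose that step $i$ is sealed. Let $x$ be the new dart $s(y)$ of that step, and let $Y$ be the union of the hyperedges met at the steps $i,\dots,j$. The dart $x$ is the highest of the $h$ bottom entries, and the darts erased at the steps $i+1,\dots,j$ are those of $Y\setminus\{x\}$. Since step $i$ is sealed, $s$ maps $Y\setminus\{x\}$ into itself. No other dart is mapped into $Y\setminus\{x\}$: up to step $i$, the values of $s$ are $x$ or darts met before step $i$, and after step $j$ the set $Y\setminus\{x\}$ has been erased. So $Y\setminus\{x\}$ is a union of vertices, and $x$ is an outward bridge.

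Conversely, let $x$ be an outward bridge, with $Y$ as above. Since $y$ and $s(y)$ share a vertex, $Y$ is first met at a step $i\ge2$ where $s(y)=x$. The entries below $x$ in the stack are outside $Y$. By induction on the steps, until $x$ reaches the top, the entries above it are in $Y\setminus\{x\}$, and so are their images under $s$. Hence neither $x$ nor a lower entry is designated, and step $i$ is sealed.

Hypermaps without outward bridges thus correspond to histories without sealed steps. Composing the two encodings proves the theorem.
\end{proof}

The letter $D_1$ is written exactly when the last dart of a vertex is erased. For a diagram, it is written exactly at the closers of the terminal chords. In type $(2^n)$, this bijection therefore shares with $\phi$ the property of taking vertices to terminal chords.

\section{Conclusion}

The correspondence between bridgeless maps and connected diagrams is one instance of a correspondence between edge cuts and sets of hulls, which covers every order of edge-connectivity. Counting the anchors of a single pocket gives the right enumeration exactly when $k\le3$, and the right asymptotics for all $k$.

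Some questions remain. Theorem~\ref{thm:cuts} characterizes the diagrams of $k$-edge-connected maps, but it gives no counting formula for them. Theorem~\ref{thm:anchored}(b) rules out anchoring for $k\ge4$, but not every conceivable condition on single segments. Lastly, we have treated hypermaps only at the level of bridges, and it would be interesting to have analogues of hulls and of the switch for permutations.

\end{document}
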